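\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Large matrix algebras are $f$-zpd]{Large matrix algebras are $f$-zpd for every multilinear polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is $f$-zpd if the only multilinear functionals that vanish on the zeros of a multilinear polynomial $f$ are the linear functionals of $f$. Bajuk, Bre\v sar, Fagundes and Ioppolo asked when the matrix algebra $M_d(F)$ has this property. We prove that it does for every $f$ of degree $m$ and every field $F$ once $d\ge 20m^2$, and once $d\ge 10m$ if $F$ is algebraically closed. In the same range, and for $f\neq0$, the algebra $M_d(A)$ is $f$-zpd for all unital algebras $A$ if and only if $f$ is not a sum of commutators; for sums of commutators it suffices that $A$ is zero Lie product determined. We also prove a multilinear Nullstellensatz with no restriction on the degree: over an infinite field, if every zero of $f$ in $M_{4d}(F)^m$ is a zero of $g$, then $g$ is a scalar multiple of $f$ modulo the polynomial identities of $M_d(F)$.
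\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $F$ is an arbitrary field. All algebras are associative $F$-algebras with $1$, and $e_{pq}$ are the matrix units of the matrix algebra $M_d(A)$. A \emph{multilinear polynomial of degree $m$} is an element
$$f=\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}$$
of the free algebra $F\langle x_1,\dots,x_m\rangle$. A \emph{zero of $f$} in an algebra $R$ is a tuple $a\in R^m$ with $f(a)=0$. The following notion is due to Bajuk, Bre\v sar, Fagundes and Ioppolo \cite{BBFI}.

\begin{definition}
An algebra $R$ is \emph{$f$-zero product determined} (\emph{$f$-zpd}) if each $m$-linear functional $\varphi\colon R^m\to F$ that vanishes on all zeros of $f$ can be written as $\varphi(a)=\tau(f(a))$ with $\tau$ a linear functional on $R$.
\end{definition}

The polynomials $x_1x_2$, $x_1x_2+x_2x_1$ and $[x_1,x_2]=x_1x_2-x_2x_1$ give the zpd, zJpd and zLpd algebras of the book \cite{B}. For matrix algebras, the basic facts about these three polynomials are as follows.

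\begin{theorem}\label{old}\cite[Corollary 2.4 and Theorems 2.15, 3.10, 3.15]{B}
Let $A$ be an algebra and $d\ge2$. Then $M_d(A)$ is zpd. It is zJpd if ${\rm char}(F)\ne2$, and it is zLpd if $A$ is zLpd.
\end{theorem}

The main question of \cite{BBFI} is whether $M_d(F)$ is $f$-zpd for other polynomials. It is shown there that this can fail for polynomials built from central polynomials. It is also shown that it holds, under some restrictions on the characteristic, for Lie monomials, for Jordan monomials, for linear combinations of the rotations of one monomial with nonzero sum of coefficients, and for $x_1x_2x_3-x_3x_2x_1$. As far as we know, nothing was known for a general $f$, however large $d$ is.

We show that Theorem \ref{old} extends to all multilinear polynomials if the matrices are large enough. Put
$$N(m)=\begin{cases}10m&\text{if $F$ is algebraically closed,}\\ 20m^2&\text{otherwise.}\end{cases}$$

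\begin{theorem}\label{main}
Let $f$ be a nonzero multilinear polynomial of degree $m$ and let $d\ge N(m)$.
\begin{enumerate}
\item[(a)] If $f$ is not a sum of commutators, then $M_d(A)$ is $f$-zpd for every algebra $A$.
\item[(b)] If $f$ is a sum of commutators, then $M_d(A)$ is $f$-zpd for every zLpd algebra $A$.
\item[(c)] If $f$ is a sum of commutators, then $M_d(A)$ is not $f$-zpd for some finite-dimensional algebra $A$.
\end{enumerate}
In particular, $M_d(F)$ is $f$-zpd for every multilinear polynomial $f$ of degree $m$.
\end{theorem}

Vitas \cite{V} recently proved that the image of a multilinear polynomial in $M_d(\mathbb C)$ is a vector space for all large $d$, as the L'vov--Kaplansky conjecture predicts. The last assertion of Theorem \ref{main} is a companion result about zeros: they span, inside $M_d(F)^{\otimes m}$, the whole kernel of the linear map induced by $f$. We neither use nor prove any case of that conjecture.

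The principal difficulty is to find enough zeros that generate non-nilpotent algebras, since zeros generating nilpotent algebras do not detect functionals such as $\tr(a_1\cdots a_m)$. This is done in Section \ref{s2}. We prove that if the trace of a multilinear polynomial $g$ vanishes on the zeros of $f$, then $g$ is a scalar multiple of $f$ plus a sum of commutators (Theorem \ref{tracial}). The tracial Nullstellens\"atze of Bre\v sar and Klep \cite{BK} and of Klep and \v Spenko \cite{KS} have conclusions of the same type. However, they assume that $\tr g$ vanishes identically, or wherever $\tr f$ does, while we have only the much smaller set where $f$ itself vanishes.

Section \ref{s3} contains the proof of Theorem \ref{main}. The obstruction responsible for (c) turns out to be a quotient of the first cyclic homology group of $A$. As an application, we show that the algebra of all linear operators on an infinite-dimensional vector space and the algebra of all bounded operators on an infinite-dimensional Hilbert space are $f$-zpd for every $f$ (Corollary \ref{BH}).

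In Section \ref{s4} we turn to the second problem of \cite{BBFI}, a multilinear form of Amitsur's Nullstellensatz \cite{Am}. If every zero of $f$ in $M_d(F)$ is a zero of $g$, one would like to conclude that $g-\lambda f$ is a polynomial identity of $M_d(F)$ for some scalar $\lambda$. This is true for $m<2d-3$ \cite[Theorem 4.5]{BBFI} and false in general \cite[Proposition 2.2]{BBFI}. We prove that, over an infinite field, it becomes true in every degree if the zeros are taken in $M_{4d}(F)$ (Theorem \ref{null}).

\section{A tracial Nullstellensatz}\label{s2}

Let $W$ be the set of multilinear monomials in $x_1,\dots,x_m$ that end with $x_m$. Each multilinear monomial is a rotation of exactly one $w\in W$. Given a multilinear polynomial $f$, let $f_w$ be the sum of the coefficients in $f$ of the rotations of $w$. Then $f$ is a sum of commutators if and only if all $f_w$ are zero, and
$$\tr f(a)=\sum_{w\in W}f_w\tr w(a)$$
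for every tuple $a$ of matrices over a field containing $F$.

We begin with degree three, to which the general case will be reduced.

\begin{lemma}\label{three}
Let $K$ be a field with at least three elements. Every multilinear polynomial $f(x,y,z)$ over $K$ has a zero $(a,b,c)$ in $M_5(K)$ such that $\tr(abc)$ and $\tr(cba)$ are not both zero.
\end{lemma}

\begin{proof}
Write
$$f=\alpha_1xyz+\alpha_2yzx+\alpha_3zxy+\beta_1zyx+\beta_2xzy+\beta_3yxz,$$
and put $\alpha=\sum\alpha_j$, $\beta=\sum\beta_j$, and $\Delta_j=\alpha\beta-\alpha_j\beta-\alpha\beta_j$. Note that $\Delta_1+\Delta_2+\Delta_3=\alpha\beta$.

Suppose that all $\Delta_j$ vanish, so that $\alpha\beta=0$. If $\alpha=\beta=0$, take $a=b=c=e_{11}$. If $\alpha\ne0$, then all $\beta_j$ vanish and we take $(a,b,c)=(e_{31},e_{23},e_{12})$. If $\beta\neq0$, then all $\alpha_j$ vanish and we take $(e_{12},e_{23},e_{31})$.

In the remaining case we may permute the variables cyclically and assume that $\Delta=\Delta_2\ne0$. Put
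$$\mathbf u=(u_0,u_1)=(\alpha-\alpha_2,\alpha_2),\qquad \mathbf v=(v_0,v_1)=(\beta_2,\beta-\beta_2),$$
so that $u_0v_1-u_1v_0=\Delta$. For $n\le5$ consider
$$a=\sum_{i=1}^{n-1}s_ie_{i,i+1},\qquad b=\sum_{i=1}^{n-1}e_{i+1,i},\qquad c=\sum_{i=1}^nt_ie_{ii},$$
and write $\mathbf w_i=t_i\mathbf u+t_{i+1}\mathbf v$ and $s_i\mathbf w_i=(p_i,q_i)$. Multiplying out, we find
$$f(a,b,c)=\sum_{i=1}^{n-1}(p_ie_{ii}+q_ie_{i+1,i+1}),\qquad \tr(abc)\mathbf u+\tr(cba)\mathbf v=\sum_{i=1}^{n-1}(p_i,q_i).$$
It is therefore enough to achieve
\begin{equation}\label{chain}
p_1=q_{n-1}=0,\qquad p_{i+1}=-q_i\quad(1\le i\le n-2),\qquad \sum_i q_i\ne0.
\end{equation}

If $u_0v_1\ne0$, take $(t_1,t_2,t_3)=(-v_0/u_0,\,1,\,-u_1/v_1)$. If $u_0=v_1=0$, take $(t_1,t_2,t_3)=(1,0,1)$. In both cases $\mathbf w_1$ and $\mathbf w_2$ are nonzero multiples of $(0,1)$ and $(-1,0)$, so \eqref{chain} holds for suitable $s_1,s_2$.

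Finally, suppose that exactly one of $u_0,v_1$ is zero. Reversing all monomials of $f$ interchanges $u_0$ and $v_1$ and replaces the zeros by their transposes. We may thus assume that $u_0=0$, and then $u_1v_0v_1\ne0$. Take
$$(t_1,\dots,t_5)=(1,\,0,\,\rho,\,1,\,-u_1/v_1)$$
with $\rho\neq0$. The vectors $\mathbf w_i$ are $(0,u_1)$, $\rho(v_0,v_1)$, $(v_0,\rho u_1+v_1)$, and $(\Delta/v_1,0)$. With $\gamma=-v_1/v_0$ and $\delta=-(\rho u_1+v_1)/v_0$, suitable multiples of them are
$$(0,1),\quad(-1,\gamma),\quad(-\gamma,\gamma\delta),\quad(-\gamma\delta,0).$$
The sum $1+\gamma+\gamma\delta$ vanishes for at most one value of $\rho$, so we can achieve \eqref{chain}.
\end{proof}

The reduction uses matrices that commute up to roots of unity. Such matrices were applied to images of polynomials in \cite{DK}, and the matrices $y_j$ below have the same shape as those in \cite[Section 5]{V}.

\begin{theorem}\label{tracial}
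Let $f$ and $g$ be multilinear polynomials of degree $m\ge2$ and let $d\ge N(m)$. If $\tr g(a)=0$ for every zero $a$ of $f$ in $M_d(F)$, then $g-\lambda f$ is a sum of commutators for some $\lambda\in F$.
\end{theorem}

\begin{proof}
Suppose that the vector $(g_w)$ is not a multiple of $(f_w)$. We will find a zero of $f$ at which $\tr g\ne0$. If $m=2$, then $W$ has one element $w$, we have $f_w=0\ne g_w$, and $(e_{11},e_{11})$ is such a zero.

Let $m\ge3$. Choose $k\in\{2m-1,2m\}$ that is nonzero in $F$, let $\zeta$ be a primitive $k$-th root of unity, and put $K=F(\zeta)$. For $w=x_{j_1}\cdots x_{j_{m-1}}x_m\in W$ define the commutative monomial
$$z^w=z_{j_1}^0z_{j_2}^1\cdots z_{j_{m-1}}^{m-2}.$$
Different words $w$ give different monomials. We will use the fact that a nonzero polynomial of degree less than $k$ in each $z_j$ is nonzero at some point whose coordinates are $k$-th roots of unity.

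Let $z=(\zeta^{l_1},\dots,\zeta^{l_{m-1}})$ be any such point. Take $U,V\in{\rm GL}_k(K)$ with $UV=\zeta VU$ and set
$$y_j=V^{l_j}U\quad(j<m),\qquad y_m=\bigl(V^{l_1+\dots+l_{m-1}}U^{m-1}\bigr)^{-1}.$$
Then $w(y)$ is the scalar matrix $z^w$. Every rotation of $w$ has the same value, since its value is conjugate to $w(y)$. Let $f^z$ be obtained from $f$ by multiplying the coefficients of the rotations of each $w$ by $z^w$, and define $g^z$ in the same way. For $b\in M_5(K)^m$ and $a_j=y_j\otimes b_j$ we then have
\begin{equation}\label{twist}
f(a)=1\otimes f^z(b),\qquad \tr g(a)=k\tr g^z(b).
\end{equation}
We claim that $z$ and $b$ can be chosen with $f^z(b)=0$ and $\tr g^z(b)\ne0$.

If all $f_w$ vanish, choose $z$ with $\sum g_wz^w\ne0$ and let every $b_j$ be $e_{11}$.

Otherwise, order monomials lexicographically and let $z^{w_1}$ be the leading monomial of $\sum f_wz^w$. Subtracting a multiple of $f$ from $g$, we may assume that $g_{w_1}=0$. The leading monomial $z^{w_2}$ of $\sum g_wz^w$ is then different from $z^{w_1}$. Hence there are $i,j<m$ such that $x_i$ precedes $x_j$ in $w_1$ and follows it in $w_2$. Let $f^+$ be the sum of the terms $f_wz^w$ for which $x_i$ precedes $x_j$ in $w$, let $f^-$ be the sum of the others, and define $g^\pm$ likewise. The leading monomial of $f^+g^-$ is $z^{w_1}z^{w_2}$, and all monomials of $f^-g^+$ are smaller. Thus $f^+g^--f^-g^+$ is a nonzero polynomial. Its degree in each variable is at most $2m-4<k$, so we can fix $z$ with
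\begin{equation}\label{det}
f^+(z)g^-(z)-f^-(z)g^+(z)\ne0.
\end{equation}
Set $b_l=1$ for $l\notin\{i,j,m\}$. By Lemma \ref{three}, we can choose $b_i,b_j,b_m$ so that $f^z(b)=0$, while $\theta^+=\tr(b_ib_jb_m)$ and $\theta^-=\tr(b_jb_ib_m)$ are not both zero. Now
$$0=\tr f^z(b)=f^+(z)\theta^++f^-(z)\theta^-,\qquad \tr g^z(b)=g^+(z)\theta^++g^-(z)\theta^-,$$
so \eqref{det} gives $\tr g^z(b)\ne0$. The claim is proved.

By \eqref{twist}, $f$ has a zero $a$ in $M_{5k}(K)$ with $\tr g(a)\ne0$. Since $K/F$ is separable, we can multiply $a_1$ by an element of $K$ so that the field trace of $\tr g(a)$ is nonzero. With $e=[K:F]$, the regular representation of $K$ turns $a$ into a zero in $M_{5ke}(F)$ at which $\tr g\neq0$. As $e<k\le 2m$, and $e=1$ if $F$ is algebraically closed, we have $5ke\le N(m)$. It remains to add zero rows and columns.
\end{proof}

Applying the theorem to the polynomials $g=\sum g_ww$, we obtain the form in which it will be used.

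\begin{corollary}\label{span}
If $m\ge 2$ and $d\ge N(m)$, then the vectors $(\tr w(a))_{w\in W}$, where $a$ runs over the zeros of $f$ in $M_d(F)$, span the space $\{\theta\in F^W\mid\sum_wf_w\theta_w=0\}$.
\end{corollary}

\section{$f$-zpd matrix algebras}\label{s3}

This section is devoted to Theorem \ref{main}, which is trivial for $m=1$. Throughout, $m\ge2$, $d\ge N(m)$, $A$ is an algebra, and $R=M_d(A)$. After renumbering the variables and scaling, we assume that \emph{the coefficient of $x_1x_2\cdots x_m$ in $f$ is $1$}.

Let $Z\subseteq R^{\otimes m}$ be the span of the tensors $a_1\otimes\dots\otimes a_m$ with $f(a_1,\dots,a_m)=0$. Put $Q=R^{\otimes m}/Z$ and write $[x]$ for the class of a tensor $x$. The polynomial $f$ induces linear maps from $R^{\otimes m}$ and from $Q$ to $R$, both denoted by $\hat f$. The multilinear functionals that vanish on the zeros of $f$ are the linear functionals on $Q$. Therefore
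\begin{center}
\emph{$R$ is $f$-zpd if and only if $\hat f\colon Q\to R$ is injective.}
\end{center}

By a \emph{diagram} we mean a tensor presented as
$$x=a_1e_{p_1q_1}\otimes\dots\otimes a_me_{p_mq_m},\qquad a_j\in A.$$
We view it as a directed graph without isolated vertices, whose $j$-th edge goes from $p_j$ to $q_j$ and has \emph{coefficient} $a_j$. Its \emph{weight} is $\sum_j(\varepsilon_{p_j}-\varepsilon_{q_j})$, where $\varepsilon_1,\dots,\varepsilon_d$ is the standard basis of $\mathbb Z^d$. Diagrams span $R^{\otimes m}$, and the weights define a grading of this space. The map $\hat f$ sends tensors of weight $\varepsilon_p-\varepsilon_q\neq 0$ to $Ae_{pq}$, and tensors of weight $0$ to diagonal matrices.

If no directed walk uses each edge of $x$ exactly once, then every multilinear monomial vanishes at $x$, so $[x]=0$. This happens in particular if $x$ is disconnected, or if its weight is neither $0$ nor of the form $\varepsilon_p-\varepsilon_q$.

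For $u\in R$ define
$$D_u(a_1\otimes\dots\otimes a_m)=\sum_j a_1\otimes\dots\otimes[u,a_j]\otimes\dots\otimes a_m.$$
Then $[D_u,D_v]=D_{[u,v]}$ and $\hat f(D_ux)=[u,\hat f(x)]$. One instance will be used repeatedly. Let $x$ be a diagram, choose an edge leaving a vertex $p$, and let $r$ be an index that is not a vertex of $x$. Let $x'$ be obtained from $x$ by moving the starting point of the chosen edge to $r$. Then
\begin{equation}\label{unfold}
D_{e_{pr}}x'=x-\sum_l x^{(l)},
\end{equation}
where $l$ runs over the edges entering $p$, and $x^{(l)}$ is obtained from $x'$ by moving the endpoint of the edge $l$ to $r$. Each $x^{(l)}$ has the same weight as $x$.

We treat nonzero weights first and weight $0$ next, and then assemble the proof.

\subsection{Paths}

For $p\ne q$, let $Q_{pq}$ be the image in $Q$ of the space of tensors of weight $\varepsilon_p-\varepsilon_q$. Let $Q_0$ be the image of the space of tensors of weight $0$.

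\begin{lemma}\label{paths}
The map $\hat f\colon Q_{pq}\to Ae_{pq}$ is bijective.
\end{lemma}

\begin{proof}
A \emph{standard path} from $p$ to $q$ with coefficient $a$ is a diagram
$$ae_{pr_1}\otimes e_{r_1r_2}\otimes\dots\otimes e_{r_{m-1}q}$$
with $p,r_1,\dots,r_{m-1},q$ distinct. Its image under $\hat f$ is $ae_{pq}$. For a diagram $x$ of weight $\varepsilon_p-\varepsilon_q$, let $\nu(x)$ be the number of edges entering $p$ plus the number of edges leaving $q$.

Suppose first that $\nu(x)=0$, and write $\hat f(x)=ae_{pq}$. Let $y$ be a standard path from $p$ to $q$ with coefficient $-a$ whose inner vertices are not vertices of $x$. Add $x$ and $y$ factor by factor. The resulting simple tensor is the sum of $x$, $y$, and diagrams that contain edges of both. A walk could pass between an edge of $x$ and an edge of $y$ only through $p$ or $q$, but no edge enters $p$ and no edge leaves $q$. Hence the mixed diagrams lie in $Z$. It follows that the simple tensor comes from a zero of $f$, and so $[x]=-[y]$.

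This applies in particular when $x$ is a standard path. Since $d\ge3m$, any two standard paths can be compared with a third one that avoids the inner vertices of both. Thus all standard paths from $p$ to $q$ with coefficient $a$ have the same class $E_{pq}(a)$, and it depends linearly on $a$.

It remains to prove that $[x]\in E_{pq}(A)$ for every diagram $x$ of weight $\varepsilon_p-\varepsilon_q$. We use induction on $\nu(x)$, for all pairs $p\ne q$ at once. The case $\nu(x)=0$ was just settled. Suppose that some edge enters $p$. Choose an edge leaving $p$ and form $x'$ as in \eqref{unfold}. It has weight $\varepsilon_r-\varepsilon_q$, and $\nu(x')<\nu(x)$. Hence $x'-y\in Z$ for a standard path $y$ from $r$ to $q$, which we may choose to avoid $p$.

Conjugating all tensor factors by $1+e_{pr}$ preserves $Z$. It sends $x'-y$ to
$$(x'-y)+D_{e_{pr}}(x'-y)$$
plus tensors of weights $i\varepsilon_p-(i-1)\varepsilon_r-\varepsilon_q$ with $i\ge2$, which lie in $Z$. Therefore $D_{e_{pr}}(x'-y)\in Z$, and \eqref{unfold} gives
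$$[x]=[D_{e_{pr}}y]+\sum_l[x^{(l)}].$$
Here $D_{e_{pr}}y$ is a standard path from $p$ to $q$, and $\nu(x^{(l)})=\nu(x)-1$. So $[x]\in E_{pq}(A)$.

If some edge leaves $q$, the argument is symmetric: move the endpoint of an edge entering $q$ to a new vertex $r$, and conjugate by $1-e_{rq}$.
\end{proof}

We keep the notation $E_{pq}(a)$ for the element of $Q_{pq}$ that is mapped to $ae_{pq}$.

Let $x\in Z$. Since $\hat f(x)=0$, Lemma \ref{paths} shows that every homogeneous component of $x$ of nonzero weight lies in $Z$. Hence $Z$ is a graded subspace, and
$$Q=Q_0\oplus\bigoplus_{p\ne q}Q_{pq}.$$
If $x\in Z$ is homogeneous and $u=ae_{pq}$ with $p\ne q$, then $D_ux$ is a homogeneous component of the conjugate of $x$ by $1+u$. Thus $D_uZ\subseteq Z$, and \emph{$D_u$ acts on $Q$} for all such $u$.

\subsection{Cycles}

For $p\ne q$ and $a,b\in A$ put
$$H_{pq}(a,b)=D_{ae_{pq}}E_{qp}(b),\qquad\text{so that}\qquad \hat f(H_{pq}(a,b))=ab\,e_{pp}-ba\,e_{qq}.$$
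Let $Q_1\subseteq Q_0$ be the span of these elements. Write $h_{pq}(b)=H_{pq}(1,b)$ and $h_{pp}=0$. The next computation is modelled on the one for Steinberg Lie algebras in \cite{KL}.

\begin{lemma}\label{cocycle}
The element $t_p(a,b)=H_{pq}(a,b)-h_{pq}(ba)$ does not depend on $q\ne p$. It satisfies $\hat f(t_p(a,b))=[a,b]e_{pp}$ and
\begin{align}
t_p(a,b)&=t_r(a,b)+h_{pr}([a,b]),\label{tpr}\\
t_p(ab,c)&=t_p(a,bc)+t_p(b,ca).\label{coc}
\end{align}
Every element of $Q_1\cap\ker\hat f$ has the form $\sum_it_1(a_i,b_i)$ with $\sum_i[a_i,b_i]=0$.
\end{lemma}

\begin{proof}
Let $p,q,r$ be distinct. By Lemma \ref{paths},
$$D_{be_{rq}}E_{qp}(c)=E_{rp}(bc),\qquad D_{ae_{pr}}E_{qp}(c)=-E_{qr}(ca).$$
Applying $D_{abe_{pq}}=[D_{ae_{pr}},D_{be_{rq}}]$ to $E_{qp}(c)$ gives
\begin{equation}\label{H}
H_{pq}(ab,c)=H_{pr}(a,bc)+H_{rq}(b,ca).
\end{equation}
For $a=b=1$ this reads $h_{pq}=h_{pr}+h_{rq}$. Interchanging $p$ and $r$ shows that $h_{pr}=-h_{rp}$, and so $h_{pq}=h_{p1}-h_{q1}$ for all $p,q$. Setting $b=1$ in \eqref{H} shows that $t_p$ is well defined, and setting $a=1$ gives \eqref{tpr}. If we express \eqref{H} through $t_p$ and $t_r$ and use \eqref{tpr}, the terms with $h$ cancel and we obtain \eqref{coc}.

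Consequently, each element of $Q_1$ can be written as $\sum_it_1(a_i,b_i)+\sum_{p\ne1}h_{p1}(c_p)$. For $p\ne1$, the $(p,p)$ entry of its image under $\hat f$ is $c_p$. If this image is zero, then all $c_p$ vanish and $\sum_i[a_i,b_i]=0$.
\end{proof}

From now on we write $t=t_1$.

A \emph{simple cycle} is a diagram whose edges form a directed cycle through $m$ distinct vertices. Reading the numbers of its edges in order, ending with the edge $m$, gives a word $w\in W$, called its \emph{type}. Let $p$ be a vertex of a simple cycle $x$. Reading around the cycle from $p$ gives a monomial, whose coefficient in $f$ we denote by $\alpha_p$, and a product $c_p\in A$ of the coefficients of the edges. Note that $\sum_p\alpha_p=f_w$.

For $a\in A$, let $a\cdot_px$ be obtained from $x$ by multiplying the coefficient of the edge leaving $p$ by $a$ on the left. Let $x\cdot_pa$ be obtained by multiplying the coefficient of the edge entering $p$ by $a$ on the right.

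\begin{lemma}\label{slide}
We have $[a\cdot_px]-[x\cdot_pa]=\alpha_pt_p(a,c_p)$.
\end{lemma}

\begin{proof}
Take a new vertex $r$ and form $x'$ and $(x\cdot_pa)'$ as in \eqref{unfold}. These are paths from $r$ to $p$ through distinct vertices, so their classes are $E_{rp}(\alpha_pc_p)$ and $E_{rp}(\alpha_pc_pa)$. Let $y$ be the diagram $x\cdot_pa$ with the vertex $p$ renamed $r$. Then
$$D_{ae_{pr}}x'=a\cdot_px-y,\qquad D_{e_{pr}}(x\cdot_pa)'=x\cdot_pa-y.$$
The difference of the classes is $\alpha_p\bigl(H_{pr}(a,c_p)-h_{pr}(c_pa)\bigr)$.
\end{proof}

For each $w\in W$ fix a simple cycle $C_w$ of type $w$ with all coefficients equal to $1$. Let $C_w(a)$ be the same cycle with coefficient $a$ on the edge $m$. Apply Lemma \ref{slide} to $x=C_w(b)$ and sum over its vertices. For an edge from $p$ to $q$ other than the edge $m$ we have $a\cdot_px=x\cdot_qa$, so the sum telescopes. Using \eqref{tpr}, we obtain
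\begin{equation}\label{around}
\bigl[C_w([a,b])\bigr]=\sum_p\alpha_pt_p(a,b)=f_w\,t(a,b)+\sum_p\alpha_ph_{p1}([a,b]).
\end{equation}

The next lemma connects $Q$ with the traces of Section \ref{s2}.

\begin{lemma}\label{invariant}
Let $\psi$ be a linear map from $M_d(F)^{\otimes m}$ to a vector space. Suppose that $\psi$ vanishes on disconnected diagrams and on diagrams of nonzero weight, and that $\psi D_{e_{pr}}=0$ for all $p\ne r$. Then
$$\psi(a_1\otimes\dots\otimes a_m)=\sum_{w\in W}\tr w(a_1,\dots,a_m)\,\psi(C_w).$$
\end{lemma}

\begin{proof}
Each functional $\tr w$ satisfies the hypotheses. It equals $1$ on $C_w$ and $0$ on $C_v$ for $v\ne w$. Subtracting the right-hand side, we may therefore assume that $\psi(C_w)=0$ for all $w$, and must prove that $\psi=0$.

For a simple cycle, \eqref{unfold} says that $\psi$ does not change when one vertex is replaced by an unused index. Since $d\ge3m$, any two choices of vertices are connected by such steps. So $\psi$ vanishes on all simple cycles.

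In a diagram $x$ of weight $0$ every vertex has an outgoing edge, so there are at most $m$ vertices. If $x$ is connected and is not a simple cycle, some vertex $p$ has at least two outgoing edges. Then \eqref{unfold} gives $\psi(x)=\sum_l\psi(x^{(l)})$, where each $x^{(l)}$ has one more vertex than $x$. Downward induction on the number of vertices completes the proof.
\end{proof}

\begin{proposition}\label{kernel}
The kernel of $\hat f\colon Q\to R$ consists of the elements $\sum_it(a_i,b_i)$ with $\sum_i[a_i,b_i]=0$.
\end{proposition}

\begin{proof}
These elements lie in the kernel, and the kernel lies in $Q_0$ by Lemma \ref{paths}. By Lemma \ref{cocycle}, it suffices to show that it lies in $Q_1$. Put
$$\overline Q=Q\Big/\Bigl(Q_1+\sum_{p\ne q}Q_{pq}\Bigr)\cong Q_0/Q_1,$$
and let $\gamma_w(a)$ be the image of $C_w(a)$ in $\overline Q$. For $p\neq r$, the image of $D_{e_{pr}}Q$ in $\overline Q$ is zero.

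Using \eqref{unfold} exactly as in the proof of Lemma \ref{invariant}, we see that $\overline Q$ is spanned by simple cycles and that their vertices can be renamed at will. By Lemma \ref{slide}, all coefficients can be moved to the edge $m$. Thus the elements $\gamma_w(a)$ span $\overline Q$. By \eqref{around}, each $\gamma_w$ vanishes on the span $[A,A]$ of all commutators.

Fix $a\in A$, and send $b_1\otimes\dots\otimes b_m\in M_d(F)^{\otimes m}$ to the image of $b_1\otimes\dots\otimes b_{m-1}\otimes ab_m$ in $\overline Q$. This map satisfies the hypotheses of Lemma \ref{invariant} and vanishes on the zeros of $f$. By Corollary \ref{span},
\begin{equation}\label{rel}
\sum_w\theta_w\gamma_w(a)=0\qquad\text{whenever}\qquad\sum_wf_w\theta_w=0.
\end{equation}

If all $f_w$ vanish, then $\overline Q=0$ and we are done. Otherwise fix $v\in W$ with $f_v\ne0$. By \eqref{rel}, $\gamma_w=f_wf_v^{-1}\gamma_v$ for all $w$. Hence any $\xi\in Q_0$ is congruent modulo $Q_1$ to $[C_v(a)]$ for some $a\in A$. The sum of the diagonal entries of $\hat f(\xi)$ then lies in $f_va+[A,A]$. If $\hat f(\xi)=0$, it follows that $a\in[A,A]$. So $\gamma_v(a)=0$, that is, $\xi\in Q_1$.
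\end{proof}

\subsection{The main theorem}

We need one more application of the tracial Nullstellensatz.

\begin{lemma}\label{commuting}
If $f$ is a sum of commutators, then $t(a,b)=0$ whenever $ab=ba$.
\end{lemma}

\begin{proof}
Define $\psi\colon M_d(F)^{\otimes m}\to Q$ by
$$\psi(c_1\otimes\dots\otimes c_m)=[ac_1\otimes\dots\otimes bc_m]-[c_1\otimes\dots\otimes ba\,c_m],$$
where only the first and the last factor are changed. Since $a$ and $b$ commute with each other and with $M_d(F)$, both terms are mapped by $\hat f$ to $ab\,f(c_1,\dots,c_m)$. Hence $\psi$ vanishes on the zeros of $f$, in particular on disconnected diagrams, and $\hat f\psi=0$. By Lemma \ref{paths}, $\psi$ vanishes on tensors of nonzero weight.

Let $x$ be homogeneous and $p\neq r$. Then $\psi(D_{e_{pr}}x)=D_{e_{pr}}\psi(x)$, and this is zero because $x$ or $D_{e_{pr}}x$ lies in a component of nonzero weight. So Lemma \ref{invariant} applies. Since all $f_w$ vanish, Corollary \ref{span} gives $\psi(C_w)=0$ for all $w$, and thus $\psi=0$.

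Now take $x=e_{12}\otimes e_{23}\otimes\dots\otimes e_{m1}$, and let $y$ be $x$ with coefficient $b$ on the edge $m$. The monomial read from the vertex $1$ is $x_1\cdots x_m$, whose coefficient in $f$ is $1$. By Lemma \ref{slide},
\[0=\psi(x)=[a\cdot_1y]-[y\cdot_1a]=t(a,b).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a) and (b), let $\sum_i[a_i,b_i]=0$. By Proposition \ref{kernel}, we must show that $\sum_it(a_i,b_i)=0$.

(a) Choose $w$ with $f_w\ne0$. Then \eqref{around} expresses $t(a,b)$ as a linear function of $[a,b]$, and the assertion follows.

(b) Let $\omega$ be a linear functional on $Q$. By Lemma \ref{commuting}, the bilinear functional $\omega\circ t$ vanishes on commuting pairs. As $A$ is zLpd, it is a linear functional of the commutator, so $\omega\bigl(\sum_it(a_i,b_i)\bigr)=0$. Since $\omega$ is arbitrary, the assertion follows. Commutative algebras are obviously zLpd, so (a) and (b) also prove the statement about $M_d(F)$.

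(c) We truncate an algebra and impose one relation on commutators, in the spirit of \cite[Proposition 2.2]{ABEV1}. Choose $n$ with $2n>md^2$ and a vector space $U$ with basis $u_1,v_1,\dots,u_n,v_n$. Let
$$B=F\oplus U\oplus(U\otimes U)$$
be the tensor algebra of $U$ modulo the terms of degree at least $3$. Put $\rho=\sum_i[u_i,v_i]\in U\otimes U$ and $A=B/F\rho$.

Given $a\in M_d(A)^m$, lift it to $\tilde a\in M_d(B)^m$ and let $\Phi(a)$ be the sum of the diagonal entries of $f(\tilde a)$. Since $f$ is a sum of commutators, $\Phi(a)$ is a sum of commutators of entries of matrices that are polynomials in $\tilde a$. A commutator in $B$ depends only on the degree one components of its arguments. Hence $\Phi(a)$ does not depend on the lift, and $\Phi$ is multilinear. Moreover, $\Phi(a)\in U'\otimes U'$, where $U'$ is spanned by the degree one components of the $md^2$ entries of $a$.

If $f(a)=0$, then also $\Phi(a)\in F\rho$. The tensor $\rho$ has rank $2n>\dim U'$, so $\Phi(a)=0$. Thus $\Phi$ induces a linear map on $Q$. Consider $\xi=\sum_it(u_i,v_i)\in Q$, which lies in the kernel of $\hat f$. By its definition, $\xi$ is represented by a tensor that lifts to a tensor over $B$ with image $\rho e_{11}$ under $\hat f$. Hence $\Phi(\xi)=\rho\ne0$, and so $\xi\ne0$.
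\end{proof}

\begin{remark}
Let $f$ be a sum of commutators. By Lemma \ref{commuting}, $t$ is alternating, and by \eqref{coc} it is a cyclic $1$-cocycle. Proposition \ref{kernel} therefore shows that $\ker\hat f$ is a quotient of the cyclic homology group $HC_1(A)$. For $f=[x_1,x_2]$ and Banach algebras, a result of this kind was proved in \cite{ABEV2}.
\end{remark}

In the following corollary no continuity is required of the functionals.

\begin{corollary}\label{BH}
Let $A$ be the algebra of all linear operators on an infinite-dimensional vector space $V$, or of all bounded operators on an infinite-dimensional Hilbert space $V$. Then $A$ is $f$-zpd for every multilinear polynomial $f$.
\end{corollary}

\begin{proof}
We have $A\cong M_d(A)$ for every $d$. By Theorem \ref{main}(a), we may assume that $f$ is a nonzero sum of commutators. We use the Eilenberg swindle. Identify $V$ with the direct (or Hilbert) sum of countably many copies of itself, and let $\phi(a)=a\oplus a\oplus\cdots$. The inclusion $s_1$ of the first summand and the shift $s_2$ have left inverses $s_1^*,s_2^*\in A$ such that
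$$s_i^*s_j=\delta_{ij},\qquad \phi(a)=s_1as_1^*+s_2\phi(a)s_2^*.$$
Let $s$ be $s_1$ or $s_2$. Since $t$ is alternating and $t(\,\cdot\,,1)=0$, identity \eqref{coc} gives $t(s^*,sc)=-t(s,cs^*)$ for $c\in A$, and then
\begin{align*}
t(sas^*,sbs^*)&=t(s,abs^*)+t(a,b)+t(s^*,sba)\\&=t(a,b)+t(s,[a,b]s^*).
\end{align*}
Elements of $s_1As_1^*$ commute with those of $s_2As_2^*$, so $t$ vanishes on such pairs. If $\sum_i[a_i,b_i]=0$, then also $\sum_i[\phi(a_i),\phi(b_i)]=0$, and we obtain
$$\sum_it(\phi(a_i),\phi(b_i))=\sum_it(a_i,b_i)+\sum_it(\phi(a_i),\phi(b_i)).$$
Hence $\sum_it(a_i,b_i)=0$, and Proposition \ref{kernel} applies.
\end{proof}

\section{A multilinear Nullstellensatz in arbitrary degree}\label{s4}

In this section $F$ is infinite, $d\ge1$, and no relation between $d$ and $m$ is assumed. The lemma below is a two-sided version of Amitsur's theorem that generic matrices form a domain (see \cite{R}), and it is proved in the same way.

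\begin{lemma}\label{generic}
Let $a_1,b_1,\dots,a_k,b_k\in F\langle x_1,\dots,x_n\rangle$. For $p,q\in M_d(F)^n$ define a linear operator $L(p,q)$ on $M_d(F)$ by
$$L(p,q)X=\sum_ia_i(p)Xb_i(q).$$
If $L$ is not identically zero, then $L(p,q)$ is invertible for all $(p,q)$ in a nonempty Zariski open set.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be the automorphisms of the rational function field $E=F(s_1,\dots,s_d,t_1,\dots,t_d)$ that permute cyclically the $s_i$ and the $t_i$, respectively, and fix the other variables. Form the skew Laurent polynomial ring $E[u^{\pm1},v^{\pm1}]$, in which $u$ and $v$ commute and act on $E$ by $\sigma$ and $\tau$. It is a domain. Invert the nonzero elements of its central subring $E^{\langle\sigma,\tau\rangle}[u^{\pm d},v^{\pm d}]$, and let $K$ be the field of fractions of that subring.

In the resulting domain, the $K$-algebra $D_1$ generated by $u$ and the $s_i$ and the $K$-algebra $D_2$ generated by $v$ and the $t_i$ are cyclic algebras of degree $d$ that commute with each other. Hence $D_1\otimes_KD_2$ embeds in a domain, so it is a division algebra.

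Over an algebraic closure $\overline K$, both $D_1$ and $D_2^{\rm op}$ become $M_d(\overline K)$, and they are Zariski dense in it. So $L(p,q)\ne0$ for some $p\in D_1^n$ and $q\in(D_2^{\rm op})^n$. Under the identification
$$\End\bigl(M_d(\overline K)\bigr)=M_d(\overline K)\otimes M_d(\overline K)^{\rm op},$$
this operator lies in $D_1\otimes_KD_2$, and is therefore invertible. Thus $\det L$, which is a polynomial over $F$ in the entries of $p$ and $q$, is nonzero.
\end{proof}

\begin{theorem}\label{null}
Let $F$ be an infinite field and let $f,g$ be multilinear polynomials of any degree $m$. If every zero of $f$ in $M_{4d}(F)$ is a zero of $g$, then $g-\lambda f$ is a polynomial identity of $M_d(F)$ for some $\lambda\in F$.
\end{theorem}

\begin{proof}
If $f$ is a polynomial identity of $M_d(F)$, then so is $g$, since $M_d(F)$ is a corner of $M_{4d}(F)$. We may therefore assume that $f$ is not such an identity, and that $m\ge2$.

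For tuples $p=(p_2,\dots,p_m)$ and $q=(q_2,\dots,q_m)$ of $d\times d$ matrices, define $L_f(p,q)X$ as follows: in each monomial of $f$, substitute $X$ for $x_1$, evaluate the variables to the left of $x_1$ at $p$, and evaluate those to the right of $x_1$ at $q$. Define $L_g$ in the same way. Since $L_f(p,p)X=f(X,p)$, the operator $L_f$ is not identically zero. By Lemma \ref{generic},
$$T=L_gL_f^{-1}$$
is a well-defined rational function of $(p,q)$. We claim that it is constant. It suffices to prove that $T$ does not depend on $p_j,q_j$ for each $j$, and by symmetry we take $j=2$.

Write
$$f=\sum_i a_ix_1b_ix_2c_i+\sum_i a_i'x_2b_i'x_1c_i',$$
where $a_i,b_i,c_i,a_i',b_i',c_i'$ are polynomials in $x_3,\dots,x_m$. Fix $p'=(p_3,\dots,p_m)$ and $q'=(q_3,\dots,q_m)$. For $r\in M_d(F)^{m-2}$ and $X,Y\in M_d(F)$ put
\begin{align*}
f_+(r;X,Y)&=\sum_ia_i(p')Xb_i(r)Yc_i(q'),\\
f_-(r;X,Y)&=\sum_ia_i'(p')Yb_i'(r)Xc_i'(q'),
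\end{align*}
and define $g_\pm$ likewise. Then
\begin{equation}\label{split}
L_f(p,q)X=f_+(q';X,q_2)+f_-(p';X,p_2),
\end{equation}
and the same formula holds for $g$. Let $\Gamma$ be the set of all pairs
$$\bigl(f_\epsilon(r;X,Y),\,g_\epsilon(r;X,Y)\bigr),\qquad \epsilon\in\{+,-\}.$$
It depends only on $p'$ and $q'$.

We show that the first component of a pair in $\Gamma$ determines the second. Suppose that $f_\epsilon(r;X,Y)=f_\eta(s;X',Y')$. In $M_4(M_d(F))$, substitute
$$x_l={\rm diag}(p_l,r_l,s_l,q_l)\qquad(l\ge3).$$
For $(x_1,x_2)$ substitute the sum of two pairs. The first is $(Xe_{12},Ye_{24})$ if $\epsilon=+$, and $(Xe_{24},Ye_{12})$ if $\epsilon=-$. The second is $(-X'e_{13},Y'e_{34})$ if $\eta=+$, and $(-X'e_{34},Y'e_{13})$ if $\eta=-$. Products that involve both pairs vanish, so the value of $f$ is
$$\bigl(f_\epsilon(r;X,Y)-f_\eta(s;X',Y')\bigr)e_{14}=0.$$
Hence the value of $g$ is zero too, which means that $g_\epsilon(r;X,Y)=g_\eta(s;X',Y')$.

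At least one of the two summands in \eqref{split} is not identically zero as a function of $(p,q,X)$. Apply Lemma \ref{generic} to it. We find that, for $(p',q')$ in a nonempty Zariski open set, the linear map $X\mapsto f_\epsilon(r;X,Y)$ is bijective for some $\epsilon,r,Y$. Then $\Gamma$ contains the graph of a linear operator $T_0$ on $M_d(F)$, and by the preceding paragraph it is equal to this graph. Now \eqref{split} gives $L_g=T_0L_f$ for all $p_2,q_2$. So $T$ does not depend on $p_2,q_2$, and the claim is proved.

Let $u,v\in{\rm GL}_d(F)$. Conjugating $p$ by $u$ and $q$ by $v$ conjugates both $L_f$ and $L_g$ by the operator $X\mapsto uXv^{-1}$. The constant $T$ therefore commutes with all such operators. They span $\End(M_d(F))$, so $T$ is a scalar $\lambda$. Thus $L_g=\lambda L_f$ identically, and setting $q=p$ gives $g=\lambda f$ on $M_d(F)$.
\end{proof}

We do not expect the sizes in Theorems \ref{main} and \ref{null} to be optimal, but some enlargement is necessary in both. Over fields with more than three elements, \cite[Proposition 2.3]{BBFI} gives for each $d\ge2$ a polynomial $f$ of degree at most $d^2+1$ such that $M_d(F)$ is not $f$-zpd, so $N(m)$ cannot be replaced by a constant. By \cite[Proposition 2.2]{BBFI}, the size $4d$ in Theorem \ref{null} cannot be replaced by $d$. The least possible sizes remain unknown.

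\end{document}
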